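# A short proof of the Hedden–Herald–Kirk figure-eight theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hedden, Herald and Kirk proved that the holonomy-perturbed traceless character variety of the trivial two-strand tangle with an earring is a circle, immersed in the pillowcase as an explicit figure eight. We give a short proof. Once the meridian and longitude of the earring are normalized, a representation is determined by one unit quaternion, and the remaining equations say that two of its coordinates vanish. The proof needs no smallness assumption and determines exactly which perturbations give a circle.

## 1. The theorem

### Notation

Identify $SU(2)$ with the unit quaternions. Write $\bar g=g^{-1}$ and $[x,y]=xy\bar x\bar y$. The traceless elements are the *pure* unit quaternions, those with real part zero. For pure $u,v$ we have $uv=-\langle u,v\rangle+u\times v$. Conjugation acts on the pure quaternions through $SU(2)/\{\pm1\}=SO(3)$.

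### The moduli space

Let $A_1,A_2$ be the two arcs of the trivial tangle in $B^3$. Let $H$, the *earring*, be a small meridian circle of $A_1$, joined to $A_1$ by an arc $W$. Let $P$ be the perturbation curve of [HHK, §7.3], an unknot linking $A_2$ and $H$.

Let $\nu:\mathbb R\to\mathbb R$ be smooth, odd and $2\pi$-periodic. Then $\nu$ vanishes on $\pi\mathbb Z$, and
$$F(e^{\beta Q})=e^{\nu(\beta)Q}\qquad(Q\text{ a pure unit quaternion})$$
defines a continuous, conjugation-equivariant map $F:SU(2)\to SU(2)$.

The perturbed moduli space $R_\nu$ consists of the conjugacy classes of representations
$$\pi_1\big(B^3\setminus(A_1\cup A_2\cup H\cup W\cup P)\big)\to SU(2)$$
such that

- the meridians of $A_1,A_2,H$ are pure;
- the meridian of $W$ is $-1$;
- the meridian $p$ and longitude $\lambda$ of $P$ satisfy $p=F(\lambda)$.

We use the same letter for a loop and its image. For $\nu=\epsilon f$ this is the space $R^\natural_\pi(B^3,A_1\cup A_2)$ of [HHK].

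As in [HHK], let $a,d$ be the meridians at the ends of $A_1$, let $b,c$ be those at the ends of $A_2$, and let $h$ be a meridian of $H$. Then $\lambda=bh$, and the Wirtinger relations are
$$c=\bar pbp,\qquad d=\bar cba,\qquad [bh,p]=1,\qquad [a\bar p,h]=-1.\tag{1}$$
They are rederived in §4, which also shows that $c$ and $d$ are pure whenever $a$ and $b$ are. The first two relations define $c$ and $d$, and the third follows from $p=F(bh)$. Hence
$$R_\nu=\big\{(a,b,h,p)\in SU(2)^4:\ a,b,h\text{ pure},\ \ [a\bar p,h]=-1,\ \ p=F(bh)\big\}\big/\text{conjugation}.\tag{2}$$

### The pillowcase

Restriction to the boundary maps $R_\nu$ to the space of conjugacy classes of quadruples $(a,b,c,d)$ of pure unit quaternions with $ba=cd$. This space is the *pillowcase* $(\mathbb R/2\pi\mathbb Z)^2/\pm$, where $[\gamma,\theta]$ stands for
$$a=\mathbf i,\qquad b=e^{\gamma\mathbf k}\mathbf i,\qquad c=e^{\theta\mathbf k}\mathbf i,\qquad d=e^{(\theta-\gamma)\mathbf k}\mathbf i.\tag{3}$$
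This description, which goes back to Lin [L], is also proved in §4. The pillowcase is a smooth surface away from its four *corners*, where $\gamma,\theta\in\pi\mathbb Z$.

### Statement

**Theorem.** *Suppose that*
$$\nu(\beta)\in\pi\mathbb Z\iff\beta\in\pi\mathbb Z.\tag{$*$}$$

**(a)** *There is a homeomorphism $\rho:\mathbb R/2\pi\mathbb Z\to R_\nu$. Writing $\nu$ for $\nu(\beta)$, the class $\rho(\beta)$ is represented by*
$$\begin{aligned}
a&=\mathbf i,& b&=e^{(\frac\pi2+\beta+\nu)\mathbf k}\mathbf i,& c&=e^{(\frac\pi2+\beta-\nu)\mathbf k}\mathbf i,\\
d&=e^{-2\nu\mathbf k}\mathbf i,& h&=-\mathbf je^{-\nu\mathbf k},& p&=e^{\nu\mathbf k}.
\end{aligned}\tag{4}$$

**(b)** *The restriction to the pillowcase is*
$$\beta\longmapsto\big[\,\beta+\nu(\beta)+\tfrac\pi2,\ \ \beta-\nu(\beta)+\tfrac\pi2\,\big].$$
*It misses the corners and is an immersion. If $|\nu|<\pi/2$, it identifies $\beta=0$ with $\beta=\pi$ and is otherwise injective.*

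**(c)** *Let $\nu=\epsilon f$ with $f$ fixed. As $\epsilon\to0$, the map $\rho$ converges uniformly to an embedding of the circle in the unperturbed space $R_0$. The limit circle consists of the classes with*
$$a=d=\mathbf i,\qquad b=c=e^{\gamma\mathbf k}\mathbf i\quad(0\le\gamma\le\pi),\qquad h=\pm\mathbf j.$$
*It maps onto the diagonal arc $\gamma=\theta$. This map is a two-to-one immersion except at $\beta=\pi/2$ and $3\pi/2$, which go to corners.*

In [HHK, §7.3] one has $\nu=\epsilon f$, where $|f|\le1$, the function $f$ vanishes exactly on $\pi\mathbb Z$, and $\epsilon>0$ is sufficiently small. For such $f$, condition $(*)$ holds whenever $0<\epsilon<\pi$. So the theorem contains the main result of [HHK]: Theorem 1, whose precise form is Theorem 7.1 together with Corollary 7.2.

### Previous work and what is new

The proof in [HHK] first puts the boundary meridians in the form (3). This leaves four angles and two unit vectors as unknowns. A trigonometric case analysis reduces them to two circles of representations. These circles are then shown to be conjugate, and a further case analysis proves that the parametrization is injective.

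I know of no other proof of the exact statement. Later papers quote it, for example [HK1, §11], [HK3] and [W]. Boozer [B] proved an analogue in a solid torus. The papers [CHKK] and [HK2] treat the harder problem of an earring in $S^2\times I$ with two perturbation curves, and obtain figure eights up to homology and up to regular homotopy, respectively. They also normalize boundary meridians, which leaves a residual involution.

The new step here is to **normalize the pair $(a\bar p,h)$, the longitude and meridian of the earring, and to take the holonomy $\lambda$ around $P$ as the only unknown**. This removes all the freedom of conjugation, so injectivity needs no separate argument. The remaining equations reduce to two linear ones. The same calculation shows that $(*)$ is necessary as well as sufficient, and describes $R_\nu$ when $(*)$ fails (§5).

The rigidity of an anticommuting pair in $SU(2)$ is standard. Kronheimer and Mrowka use it for the Hopf link [KM]. In [HHK] it fixes the gauge in unperturbed settings (Proposition 4.1 and §9), while in the proof of Theorem 7.1 it serves only as a constraint. Writing the perturbation condition as $p=F(\lambda)$ is also standard; see [HHK, §7.2] and [CHKK].

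## 2. Proof of (a)

The relation $[a\bar p,h]=-1$ makes each of $a\bar p$ and $h$ conjugate to its negative, so both are pure. They anticommute, so they are orthogonal. Since $SO(3)$ acts simply transitively on orthonormal pairs, each class in (2) has **exactly one** representative with
$$a\bar p=\mathbf i,\qquad h=-\mathbf j.$$
This representative is determined by $\lambda=bh$:
$$a=\mathbf iF(\lambda),\qquad b=\lambda\mathbf j,\qquad h=-\mathbf j,\qquad p=F(\lambda).\tag{5}$$

Conversely, for any $\lambda=e^{\beta Q}\in SU(2)$, the tuple (5) satisfies the conditions in (2) exactly when $a$ and $b$ are pure. Taking real parts, this means
$$\sin\nu(\beta)\,\langle Q,\mathbf i\rangle=0,\qquad \sin\beta\,\langle Q,\mathbf j\rangle=0.\tag{6}$$
By $(*)$, $\sin\nu(\beta)$ vanishes exactly when $\sin\beta$ does. So (6) says that the $\mathbf i$- and $\mathbf j$-coordinates of $\lambda=\cos\beta+\sin\beta\,Q$ are zero. The solutions form the circle
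$$\lambda=e^{\beta\mathbf k},\qquad\beta\in\mathbb R/2\pi\mathbb Z.$$
Thus (5) gives a continuous bijection from this circle to $R_\nu$. It is a homeomorphism, because $R_\nu$ is the quotient of a Hausdorff space by a compact group and is therefore Hausdorff.

On this circle, (5) reads $a=e^{-\nu\mathbf k}\mathbf i$, $b=e^{\beta\mathbf k}\mathbf j$, $h=-\mathbf j$, $p=e^{\nu\mathbf k}$. Conjugation by $e^{\nu\mathbf k/2}$ fixes $p$ and multiplies vectors in the $\mathbf i\mathbf j$-plane on the left by $e^{\nu\mathbf k}$. Since $\mathbf j=e^{\pi\mathbf k/2}\mathbf i$, this gives the values of $a,b,h,p$ in (4). The values of $c$ and $d$ follow from (1). ∎

## 3. Proof of (b) and (c)

**(b)** Comparing (3) with (4) gives the stated formula for $[\gamma,\theta]$. Equivalently,
$$\frac{\gamma+\theta}2=\beta+\frac\pi2,\qquad\frac{\gamma-\theta}2=\nu(\beta).$$
At a corner, these two numbers would both lie in $\pi\mathbb Z$ or both lie in $\frac\pi2+\pi\mathbb Z$. Either way exactly one of $\beta$ and $\nu(\beta)$ would lie in $\pi\mathbb Z$, contrary to $(*)$. Away from the corners, $(\gamma,\theta)$ are local coordinates, and $\frac{d}{d\beta}(\gamma+\theta)=2$. So the map is an immersion.

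Now let $|\nu|<\pi/2$, and suppose that $(\gamma,\theta)(\beta_1)\equiv\pm(\gamma,\theta)(\beta_2)$ modulo $2\pi$. Since $\gamma-\theta=2\nu\in(-\pi,\pi)$, we get $\nu(\beta_1)=\pm\nu(\beta_2)$, and then $\beta_1+\frac\pi2\equiv\pm(\beta_2+\frac\pi2)$.

The plus sign gives $\beta_1\equiv\beta_2$. The minus sign gives $\beta_1\equiv\pi-\beta_2$ and $\nu(\pi-\beta_2)=-\nu(\beta_2)$. The function $\nu$ has constant nonzero sign on each of $(0,\pi)$ and $(\pi,2\pi)$, so this forces $\{\beta_1,\beta_2\}=\{0,\pi\}$. Both of these parameters map to $[\frac\pi2,\frac\pi2]$.

**(c)** As $\epsilon\to0$, the tuple (4) converges uniformly to
$$a=d=\mathbf i,\qquad b=c=e^{\gamma\mathbf k}\mathbf i,\qquad h=-\mathbf j,\qquad p=1,\qquad\text{where }\gamma=\beta+\tfrac\pi2.$$
These tuples are in the normal form of §2, so distinct values of $\gamma\in\mathbb R/2\pi\mathbb Z$ give distinct points of $R_0$. Conjugation by $\mathbf i$ replaces $\gamma$ by $-\gamma$ and $h=-\mathbf j$ by $\mathbf j$. Applying it when $-\pi\le\gamma\le0$ gives the stated description of the limit circle.

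The restriction map is $\gamma\mapsto[\gamma,\gamma]$. It identifies precisely $\gamma$ with $-\gamma$, and it is an immersion away from $\gamma=0,\pi$. ∎

## 4. The two standard inputs

For completeness we verify (1) and (3), which are also the starting point of [HHK].

### The relations (1)

The curves form a chain $A_2,P,H,A_1$, which can be drawn as follows. Take six vertical strands. Strand 1 is $A_2$ and strand 6 is $A_1$. Join strands 2 and 3 at the top and bottom to form $P$, and join strands 4 and 5 in the same way to form $H$. Insert a full twist in each of the pairs $(1,2)$, $(3,4)$, $(5,6)$, the first of opposite handedness to the other two. The arc $W$ is a rung between strands 5 and 6.

Orient all six meridians at each level alike. Suppose a pair of strands has meridians $(u,v)$ below its twist, and put $g=uv$. By the Wirtinger relations, the meridians above the twist are $(gu\bar g,gv\bar g)$ for the first pair, and $(\bar gug,\bar gvg)$ for the other two. Passing the rung changes the signs of meridians 5 and 6, because the meridian of $W$ is $-1$.

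The joins at the bottom make meridians 2 and 3 mutually inverse, and likewise 4 and 5. Name the remaining four free generators as in the first row below, and put $\lambda=bh$. The rules above give the second row.

| strand | 1 | 2 | 3 | 4 | 5 | 6 |
|---|---|---|---|---|---|---|
| bottom | $b$ | $h\bar p\bar h$ | $hp\bar h$ | $h$ | $\bar h$ | $a$ |
| top | $c$ | $\lambda\bar p\bar\lambda$ | $p$ | $\bar php$ | $-\bar a\bar ha$ | $d$ |

Here $c=(\lambda\bar p\bar\lambda)\,b\,(\lambda p\bar\lambda)$ and $d=-(\bar ah)\,a\,(\bar ha)$. In particular, $c$ and $d$ are pure when $b$ and $a$ are.

The only further relations come from the two joins at the top. They are $[\lambda,p]=1$ and $[a\bar p,h]=-1$. The first gives $c=\bar pbp$. The product of the six meridians is the same in both rows, so $ba=cd$. This is (1). Finally, $P$ passes under just the two arcs labelled $b$ and $h$, and its longitude, oriented as in [HHK], is $bh$.

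### The coordinates (3)

Let $a,b,c,d$ be pure unit quaternions with $ba=cd$. Then $b\times a=c\times d$. If this vector is nonzero, all four are orthogonal to it. If it is zero, then $b=\pm a$ and $d=\pm c$. In both cases the four lie in a plane. Rotating this plane to the $\mathbf i\mathbf j$-plane, and $a$ to $\mathbf i$, gives (3). Conversely, every quadruple (3) satisfies $ba=cd$.

A rotation carrying one quadruple (3) to another fixes $\mathbf i$. At a corner it therefore fixes the whole quadruple. Otherwise it also preserves the $\mathbf i\mathbf j$-plane, so it is the identity or the half-turn about $\mathbf i$. The half-turn sends $(\gamma,\theta)$ to $(-\gamma,-\theta)$. Hence (3) is a continuous bijection from $(\mathbb R/2\pi\mathbb Z)^2/\pm$ to the space of conjugacy classes, and by compactness it is a homeomorphism.

## 5. Two complements

### The hypothesis is sharp

Let $S$ be the 2-sphere of unit quaternions with zero $\mathbf j$-coordinate, and let $C=\{e^{\beta\mathbf k}\}\subset S$.

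**Proposition.** *For every smooth, odd, $2\pi$-periodic $\nu$, formula (5) gives a homeomorphism*
$$R_\nu\ \cong\ C\ \cup\bigcup_{\substack{0<\beta<\pi\\ \nu(\beta)\in\pi\mathbb Z}}\{\lambda\in S:\operatorname{Re}\lambda=\cos\beta\}.$$
*In particular, $R_\nu$ is a circle if and only if $(*)$ holds.*

*Proof.* The derivation of (6) did not use $(*)$. The second equation in (6) says that $\lambda\in S$. The first then says that $\lambda\in C$ or $\sin\nu(\beta)=0$. The solution set is compact, so the continuous bijection given by (5) is a homeomorphism. If $(*)$ fails, the solution set properly contains the circle $C$, so it is not a circle. ∎

For $\nu=\epsilon\sin\beta$, the moduli space is therefore a circle exactly when $0<|\epsilon|<\pi$. For $\nu=0$ we recover the 2-sphere of [HHK, Proposition 6.2], and the limit in (c) is its great circle $C$.

### The unreduced theorem

The companion result [HHK, Theorems 2 and 9.1] also follows quickly. Take $\nu=\epsilon\sin\beta$ with $0<\epsilon<\pi/4$. In the generators of [HHK, §9], a point of the unreduced space $R^\sharp_\pi$ is the conjugacy class of a tuple as in (2), together with pure $m,n$ and an element $p_2$ satisfying
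$$p_2=\exp\big(2\epsilon\operatorname{Im}(\bar am)\big),\qquad d=\bar p_2ap_2,\qquad n=\bar p_2mp_2.$$
The boundary meridians are now $(m,b,c,n)$.

By §2, each class has a unique representative of the form (4). Since $\operatorname{Im}(\bar am)$ is orthogonal to $a$, we have $\bar p_2ap_2=\bar p_2^{\,2}a$. The equation for $d$ therefore becomes $p_2^2=e^{2\nu\mathbf k}$. The exponential is injective on the open ball of radius $\pi$, so this is equivalent to
$$\operatorname{Im}(-\mathbf im)=\tfrac12\sin\beta\ \mathbf k.$$
Hence $m=e^{\tau\mathbf k}\mathbf i$ with $\sin\tau=-\frac12\sin\beta$. It follows that $p_2=e^{\nu\mathbf k}$ and $n=e^{(\tau-2\nu)\mathbf k}\mathbf i$. So $R^\sharp_\pi$ consists of two disjoint circles, given by
$$\tau_1(\beta)=\arcsin(-\tfrac12\sin\beta),\qquad\tau_2(\beta)=\pi-\tau_1(\beta).$$

Conjugating by $e^{-\tau\mathbf k/2}$ shows that their restrictions to the pillowcase are
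$$\beta\longmapsto\big[\,\tfrac\pi2+\beta-\tau_r(\beta)+\epsilon\sin\beta,\ \ \tfrac\pi2+\beta-\tau_r(\beta)-\epsilon\sin\beta\,\big],\qquad r=1,2.$$
A corner would require $\sin\beta=0$. But then $\beta,\tau_r\in\pi\mathbb Z$, and both coordinates lie in $\frac\pi2+\pi\mathbb Z$. So the curves miss the corners.

Since $|\tau_r'|\le\frac12$, the map $\beta\mapsto\beta-\tau_r(\beta)$ is a diffeomorphism of the circle. Both curves are therefore immersions, and as $\epsilon\to0$ they together converge to a generically four-to-one map onto the diagonal arc.
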